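\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The phase transition in critical $\beta$ matrix models]
{An elementary proof of the phase transition in critical $\beta$ matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the effective potential of a $\beta$ matrix model vanishes
quadratically at a point outside the support of the equilibrium measure.
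Fan, Guionnet, Song and Wang proved that, with probability tending to one,
this point attracts no eigenvalue if $\beta>1$ and at least one if $\beta<1$.
We give a short proof that uses no expansion of the partition function.
It treats any number of cuts, with soft or hard edges, in a single argument.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

\subsection{Definitions and known results}
Let $B\subset\R$ be a finite union of disjoint closed intervals of positive,
possibly infinite, length. Let $V:B\to\R$ be continuous, with
$\liminf_{|x|\to\infty}V(x)/(2\log|x|)>1$ if $B$ is unbounded. For $\beta>0$,
the $\beta$ matrix model is the law $\PP$ on $B^N$ with density
\[
p(\lambda)=\frac1{Z_N}\prod_{i<j}|\lambda_i-\lambda_j|^\beta
\prod_{i=1}^N e^{-\frac{N\beta}2V(\lambda_i)}.
\]
The $\lambda_i$ are called eigenvalues. Their empirical measure
$L_N=\frac1N\sum_i\delta_{\lambda_i}$ converges to the equilibrium measure
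$\mu$, whose support $S$ is compact \cite{ST,AGZ}. Put
\[
U(x)=\int\log|x-y|\,d\mu(y),\qquad J=V-2U .
\]
Under the assumptions below $U$ is continuous. After adding a constant to $V$,
the Euler--Lagrange conditions for $\mu$ \cite[Theorem I.1.3]{ST} then read
\[
J\ge0\ \text{ on }B,\qquad J=0\ \text{ on }S .
\]
The effective potential $J$ governs the large deviations of eigenvalues
outside $S$ \cite{BG1,BG2}. The model is called \emph{critical} when $J$ has a
zero outside $S$. Large deviations do not decide whether such a zero is
occupied. For $\beta=2$ this is the ``birth of a cut'' of \cite{Ey,Cl,BL}.
General $\beta$ was treated by Fan, Guionnet, Song and Wang \cite{FGSW}.
We work under the following hypotheses.

\begin{assumption}\label{a1}
$S$ is a union of disjoint compact intervals $S_1,\dots,S_g$. The measure
$\mu$ has a density $\rho\in L^{3/2}$ which is continuous and positive in the
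interior of $S$. On a neighborhood of $S$ in $B$, the potential is $C^2$ and
$V''\ge0$.
\end{assumption}

\begin{assumption}\label{a2}
$J$ has exactly one zero $c_0$ in $B\setminus S$, and $J(x)/(x-c_0)^2$ lies
between two positive constants for $x\in B\setminus\{c_0\}$ near $c_0$.
\end{assumption}

\begin{rem}
The hypotheses of \cite{FGSW} imply ours. There $V$ is analytic and strictly
convex near $S$, and $\rho$ is a positive function times a factor
$|x-a|^{\pm1/2}$ for each edge $a$. That function is analytic because $V$ is
(invert the finite Hilbert transform on each $S_h$; see also \cite{DKM}), so
Assumption~\ref{a1} holds. Moreover $J$ is taken to be $C^2$ near $c_0$ with
$J(c_0)=J'(c_0)=0<J''(c_0)$, which gives Assumption~\ref{a2}.
\end{rem}

\subsection{Main results}
\begin{thm}\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold. Let $O\subset B$ be a Borel set at
positive distance from $S$ which contains a neighborhood of $c_0$ in $B$. Then
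\[
\lim_{N\to\infty}\PP(\exists i:\lambda_i\in O)=
\begin{cases}0&\text{if }\beta>1,\\ 1&\text{if }\beta<1.\end{cases}
\]
\end{thm}

This contains both forms of the main theorem of \cite{FGSW}. For the first,
take $O=B\setminus A$, where $A\supset S$ is open and $c_0\notin\overline A$.
For the second, take for $O$ an interval around $c_0$. We deduce
Theorem~\ref{main} from a criterion in which the zeros of $J$ are arbitrary.
Set
\[
m_N(dx)=\one_B(x)\,e^{-\frac{N\beta}2J(x)}\,dx,\qquad
A_\eps=\{x\in B:\dist(x,S)\le\eps\}.
\]

\begin{thm}\label{crit}
Let Assumption \ref{a1} hold, let $O\subset B$ be a Borel set at positive
distance from $S$, and put $\Lambda_N=N^{1-\beta/2}\,m_N(O)$. Let $\theta>0$.
\begin{itemize}
\item[(a)] If $\Lambda_N\le N^{-\theta}$ for large $N$, then
$\PP(\exists i:\lambda_i\in O)\to0$.
\item[(b)] If $O$ is bounded and $\Lambda_N\ge N^{\theta}$ for large $N$, then
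$\PP(\forall i:\lambda_i\in A_\eps)\to0$ for every small enough $\eps>0$.
\end{itemize}
\end{thm}

The difficulty lies in the factor $N^{-\beta/2}$. In \cite{FGSW} it is
extracted from the Borot--Guionnet expansion of $Z_N$ \cite{BG1,BG2}, which
rests on loop equations and Selberg integrals. That proof also uses the
expansion of the correlators, a concentration inequality, and sums over the
filling fractions and over the number of outliers.

Here the factor comes from one explicit change of variables. Roughly, pulling
the eigenvalues apart by $t$ mean spacings around a point $x\in S$ multiplies
$\prod_j|x-\lambda_j|^\beta$ by $N^{\beta t}$, and multiplies the probability
by $N^{-\beta t^2/2}$. With $t=1$ the product gains $N^{\beta/2}$ in
expectation, and this gives (a). With $t=-1$ its reciprocal gains
$N^{\beta/2}$, and this gives (b). Both halves thus need only \emph{lower}
bounds on exponential moments, for which Jensen's inequality is enough. The
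only results we quote are from classical potential theory. The method loses an
arbitrarily small power of $N$, so it does not recover the intermediate
estimates of \cite{FGSW} up to constants. Like \cite{FGSW}, it does not cover
$\beta=1$.

Several of the tools are borrowed. Identity \eqref{swap} is a form of one used
by Ameur for the planar Coulomb gas \cite[Section 2.4]{Am}. Moving a particle
by harmonic measure and applying Jensen's inequality is the isotropic
averaging introduced by Lebl\'e and developed by Thoma \cite{Th1,Th2}. Small
changes of variables are a standard tool for $\beta$ models \cite{Jo,BLS}.
Playing two opposite deformations against each other comes from proofs of the
Mermin--Wagner theorem \cite{Pf}; see \cite{Ch} for related lower bounds on
fluctuations. Finally, as in \cite{FGSW}, the proof of escape starts by
bounding the probability of exactly one outlier by $1$.

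\subsection{Structure of the paper}
Section~\ref{s:prelim} collects the tools and states the main estimate,
Proposition~\ref{stretch}. Sections~\ref{s:conf} and \ref{s:esc} derive
confinement and escape from it. Section~\ref{s:proof} proves the proposition.
The appendix proves the standard energy estimate used there.

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ when also
$Y\lesssim X$. Constants never depend on $N$, on $\lambda$, or on the points
$x$ and $c$. They may depend on $V,\beta,O$ and $\eps$, except that constants
called $C_0$ do not depend on $\eps$. The Lebesgue measure of $Y$ is $|Y|$.
Throughout, $N$ is large, the eigenvalues are distinct, and
Assumption~\ref{a1} holds.

\section{Preliminaries and basic analysis}\label{s:prelim}

The growth condition gives $J(x)\gtrsim\log|x|$ at infinity. Hence
$m_N(B)\lesssim1$, and $m_N(Y)$ is exponentially small whenever $\inf_YJ>0$.
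Under Assumption~\ref{a2} this applies to every $Y$ at positive distance from
$S\cup\{c_0\}$. Comparing with a Gaussian integral near $c_0$, we get for $O$
as in Theorem~\ref{main}
\begin{equation}\label{laplace}
m_N(O)\approx N^{-1/2},\qquad\Lambda_N\approx N^{(1-\beta)/2}.
\end{equation}

\subsection{Moving one eigenvalue}
Define
\[
u(x)=u(x,\lambda)=\sum_{j=1}^N\log|x-\lambda_j|-NU(x).
\]
Let $u_i$ be the same expression without the term $j=i$, and let
$v_i=u_i-NJ/2$. Given $\hat\lambda_i=(\lambda_j)_{j\ne i}$, the eigenvalue
$\lambda_i$ has density proportional to $e^{\beta v_i}$ on $B$. So for every
function $\phi\ge0$ and every Borel set $Y\subset B$,
\begin{equation}\label{swap}
\EE\Big[\phi(\lambda_i)\,e^{-\beta v_i(\lambda_i)}\int_Ye^{\beta v_i(y)}\,dy
\,\Big|\,\hat\lambda_i\Big]
=\PP(\lambda_i\in Y\mid\hat\lambda_i)\int_B\phi(y)\,dy .
\end{equation}

\subsection{Harmonic measure}
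\begin{lem}\label{harm}
Let $K$ be a union of $g$ disjoint compact intervals with lengths in
$[\delta,1/\delta]$, and let $c\in\R$ satisfy $\dist(c,K)\ge\delta>0$. There
are a probability measure $\omega$ on $K$ and a number $\kappa\ge0$ such that
\begin{equation}\label{bal}
\int\log|x-y|\,d\omega(x)\ge\log|c-y|-\kappa\quad(y\in\R),
\qquad\text{with equality for }y\in K.
\end{equation}
Moreover, for Borel $Y\subset K$ and $f\ge0$ with $\log f\in L^3(K)$,
\begin{equation}\label{jensen}
\omega(Y)\le C_0|Y|^{1/3},\qquad
\log\int_Kf\,dx\ge\int\log f\,d\omega-C_0,
\end{equation}
where $C_0$ depends only on $g$ and $\delta$.
\end{lem}

\begin{proof}
Let $\omega$ be the harmonic measure of $\overline{\mathbb C}\setminus K$ at
$c$. We use three classical facts; see \cite[Section II.4]{ST} and
\cite[Chapter 4]{Ra}. First,
\[
\int\log|x-y|\,d\omega(x)=\log|c-y|+\mathsf g(y)-\mathsf g(\infty),
\]
where the Green function $\mathsf g$ with pole at $c$ is nonnegative and
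vanishes on $K$. This is \eqref{bal}. Second, harmonic measure increases with
the domain, so on a component $[a,b]$ of $K$ the measure $\omega$ is at most
the harmonic measure of $\overline{\mathbb C}\setminus[a,b]$ at $c$. Third, the
latter has density
\[
\frac{\sqrt{(c-a)(c-b)}}{\pi|c-x|\sqrt{(x-a)(b-x)}}
\le\frac{1+\delta^{-2}}{\pi\sqrt{(x-a)(b-x)}} .
\]
Thus $\omega$ has a density $\omega'$ with $\|\omega'\|_{3/2}\le C_0$, and
H\"older's inequality gives the first bound in \eqref{jensen}. For the second,
Jensen's inequality gives $\log\int_Kf\,dx\ge\int\log(f/\omega')\,d\omega$, and
$\int\log\omega'\,d\omega\le2\int(\omega')^{3/2}dx$.
\end{proof}

\subsection{The main estimate}
\begin{definition}
Let $x\in S$ and $M>0$. An \emph{$M$-stretch about $x$} is a map $T:\R\to\R$
which fixes $x$ and all points outside $S$, and satisfies
\[
|T(y)-y|\le\frac MN,\qquad
\frac12\le\frac{T(y)-T(z)}{y-z}\le2\qquad(y\ne z).
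\]
We write $T\lambda=(T(\lambda_i))_i$. A measurable function $H=H_N\ge0$ on
$B\times B^N$ is \emph{stable} if, for each fixed $M$, we have
$H(x,T\lambda)\gtrsim H(x,\lambda)$ uniformly over $x\in S$, $\lambda$, and the
$M$-stretches $T$ about $x$.
\end{definition}

A stretch is an increasing bijection of each $S_h$. For $c\notin S$ it changes
each term $\log|c-\lambda_j|$ by at most $M/(N\dist(c,S))$. Consequently
\begin{equation}\label{far}
\text{an $M$-stretch changes $u(c)$ and $u_i(c)$ by at most }M/\dist(c,S).
\end{equation}

\begin{prop}\label{stretch}
Fix $s\in\{-1,1\}$ and $0<\eps<1/10$, and put $\eta=N^{\eps-1}$ and
$\gamma=\beta/2-(1+11\beta)\eps$. There is a random set $G=G(\lambda)\subset S$
with the following properties.
\begin{itemize}
\item[(i)] The event $\mathcal G=\{|S\setminus G|\le2\eps\}$ has probability
tending to $1$.
\item[(ii)] If $x\in G$, then each of $[x-\eta,x)$ and $(x,x+\eta]$ lies in
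$S$ and contains an eigenvalue.
\item[(iii)] For every stable $H$,
\[
\EE\int_BN^{\gamma\one_G(x)}e^{s\beta u(x)}H(x,\lambda)\,dx
\lesssim\EE\int_Be^{s\beta u(x)}H(x,\lambda)\,dx .
\]
\end{itemize}
\end{prop}

\section{Confinement of the eigenvalues when $\beta>1$}\label{s:conf}

We prove Theorem~\ref{crit}(a) by moving an outlier into $S$. Let
\[
H(x,\lambda)=\one_S(x)\sum_{i:\lambda_i\in O}
|x-\lambda_i|^{-\beta}e^{-\beta u_i(\lambda_i)} .
\]
This function is stable by \eqref{far}. Summing \eqref{swap} over $i$, with
$\phi=\one_Oe^{-N\beta J/2}$ and $Y=S$, gives
$\EE\int e^{\beta u}H\,dx\le Nm_N(O)$. By Proposition~\ref{stretch} with $s=1$,
\begin{equation}\label{up}
\EE\sum_{i:\lambda_i\in O}\int_SN^{\gamma\one_G(x)}
e^{\beta(u_i(x)-u_i(\lambda_i))}\,dx\lesssim Nm_N(O).
\end{equation}

Fix $\lambda\in\mathcal G$ with $\lambda_i\in O$, and apply Lemma~\ref{harm}
with $K=S$ and $c=\lambda_i$. Use \eqref{bal} as an inequality at the $N-1$
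other eigenvalues, and as an equality on the support of $\mu$. This gives
\[
\int u_i\,d\omega\ge u_i(\lambda_i)-(N-1)\kappa+N\kappa\ge u_i(\lambda_i).
\]
By \eqref{jensen} we have $\omega(G)\ge1-C_0\eps^{1/3}$, and the $i$th integral
in \eqref{up} is
$\gtrsim N^{\gamma\omega(G)}\ge N^{\beta/2-C_0\eps^{1/3}}$. Therefore
\[
\PP\big(\mathcal G\cap\{\exists i:\lambda_i\in O\}\big)
\lesssim N^{C_0\eps^{1/3}}\Lambda_N .
\]
Choosing $\eps$ with $C_0\eps^{1/3}<\theta$ proves Theorem~\ref{crit}(a). By
\eqref{laplace}, Theorem~\ref{main} follows for $\beta>1$. \qed

\section{Escape of an eigenvalue when $\beta<1$}\label{s:esc}

We prove Theorem~\ref{crit}(b) by moving an eigenvalue into $O$. Take $\eps$ so
small that $A_\eps$ consists of $g$ disjoint intervals on which $V$ is convex,
and that $4\eps$ is less than $\dist(O,S)$ and than every $|S_h|$. Let
$\mathcal A=\{\forall i:\lambda_i\in A_\eps\}$.

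Apply \eqref{swap} with $\phi=\one_{A_\eps}$ and $Y=O$, multiply by the
indicator that $\lambda_j\in A_\eps$ for all $j\ne i$, take expectations, and
sum over $i$. The events on the right are disjoint, so the sum is at most
$|A_\eps|$. Since $O$ is bounded, $u_i\ge u-C$ on $O$ when $\mathcal A$ holds.
Thus
\begin{equation}\label{one}
\EE\Big[\one_{\mathcal A}\sum_ie^{-\beta v_i(\lambda_i)}
\int_Oe^{\beta u(c)}\,m_N(dc)\Big]\lesssim1 .
\end{equation}

We next replace the sum over $i$ by an integral. On $\mathcal A$, call $(a,b)$
a \emph{gap} if $a=\lambda_i$ and $b=\lambda_j$ are consecutive eigenvalues in
the same component of $A_\eps$. Let $K$ be the closure of the union of the
gaps. For $x$ in the gap $(a,b)$, put
\[
\ell(x)=b-a,\qquad d(x)=\frac{(x-a)(b-x)}{b-a}.
\]
The function $\log(b-a)+\sum_{k\ne i,j}\log|x-\lambda_k|-NV(x)/2$ is concave on
$[a,b]$. Its values at the endpoints are $v_i(\lambda_i)$ and $v_j(\lambda_j)$,
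and inside it is at most $u-\log d$, because $J\ge0$. Hence
$d^\beta e^{-\beta u}\le e^{-\beta v_i(\lambda_i)}+e^{-\beta v_j(\lambda_j)}$
on the gap. Averaging over each gap and summing,
\begin{equation}\label{gaps}
\int_K\frac{d(x)^\beta}{\ell(x)}\,e^{-\beta u(x)}\,dx
\le2\sum_ie^{-\beta v_i(\lambda_i)} .
\end{equation}

When $\mathcal A$ holds and $x$ lies in a gap, let
\[
H(x,\lambda)=\frac{d(x)^\beta}{\ell(x)}\int_Oe^{\beta u(c)}\,m_N(dc),
\]
and let $H=0$ otherwise. A stretch about $x$ preserves $\mathcal A$, keeps $x$
between the same two eigenvalues, and changes each of $x-a$, $b-x$ and $b-a$ by
a factor of at most $2$. Together with \eqref{far}, this shows that $H$ is
stable. By \eqref{one}, \eqref{gaps} and Proposition~\ref{stretch} with $s=-1$,
\begin{equation}\label{low}
\EE\Big[\one_{\mathcal A}\int_Om_N(dc)\int_KN^{\gamma\one_G(x)}\,
\frac{d(x)^\beta}{\ell(x)}\,e^{\beta(u(c)-u(x))}\,dx\Big]\lesssim1 .
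\end{equation}

Fix $\lambda\in\mathcal A\cap\mathcal G$ and $c\in O$. By (ii) we have
$G\subset K$. So $K$ consists of $g$ intervals, of lengths at least $|S_h|/2$;
it contains all the eigenvalues; and $|K\setminus G|\le(2g+2)\eps$.
Lemma~\ref{harm} applies to $K$ and $c$ with $\delta$ independent of $\eps$, and
gives $\omega(G)\ge1-C_0\eps^{1/3}$. We claim that
\begin{gather*}
\int u\,d\omega\le u(c),\qquad
\int\log\frac1\ell\,d\omega\ge(1-\eps)\,\omega(G)\log N-C,\\
\int\log d\,d\omega\ge-\log N-C .
\end{gather*}
For the first bound, use \eqref{bal} as an equality at the $N$ eigenvalues and
as an inequality on the support of $\mu$; the terms $N\kappa$ cancel. The second
holds because $\ell$ is bounded and, by (ii), $\ell\le2\eta$ on $G$. The third is
\eqref{jensen} for $f=d^{-1/2}$, since by the Cauchy--Schwarz inequality
\[
\int_Kd^{-1/2}\,dx=\pi\sum_{\text{gaps}}\sqrt{b-a}\le\pi\sqrt{N|K|}.
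\]
By \eqref{jensen}, the integral over $K$ in \eqref{low} is therefore
\[
\gtrsim N^{(\gamma+1-\eps)\omega(G)-\beta}\ge N^{1-\beta/2-C_0\eps^{1/3}} .
\]
So $\PP(\mathcal A\cap\mathcal G)\lesssim N^{C_0\eps^{1/3}}/\Lambda_N$, which
proves Theorem~\ref{crit}(b).

Now let $\beta<1$ in Theorem~\ref{main}. Shrinking $O$, we may assume that it is
bounded. By \eqref{laplace} and part (b), for small $\eps$ some eigenvalue lies
outside $A_\eps$ with probability tending to $1$. The set
$B\setminus(A_\eps\cup O)$ has exponentially small $m_N$-measure, so by part (a)
it contains no eigenvalue with probability tending to $1$. This completes the
proof of Theorem~\ref{main}. \qed

\begin{rem}
If instead $J(x)\approx|x-c_0|^q$ near $c_0$ with $q>1$, then
$m_N(O)\approx N^{-1/q}$, and the same deduction places the transition at
$\beta=2-2/q$. This corrects the value $2/q$ given in a remark in Section~5 of
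the arXiv version of \cite{FGSW}.
\end{rem}

\section{Proof of Proposition \ref{stretch}}\label{s:proof}

\subsection{Regular points}
Choose a compact set $S'$ in the interior of $S$ with $|S\setminus S'|\le\eps$.
Choose $r>0$ such that $y\in S$ and $|\rho(y)-\rho(x)|\le\eps\rho(x)$ whenever
$x\in S'$ and $|y-x|\le2r$. Put $\nu=L_N-\mu$ and $\eta_k=(1+\eps)^k\eta$. Call
$x\in S'$ \emph{regular} if it is not an eigenvalue and
\[
|\nu([x,x+\eta_k])|,\ |\nu([x-\eta_k,x])|\ \le\ \eps\rho(x)\eta_k
\qquad\text{for all }k\ge0 .
\]
By Lemma~\ref{energy} and Chebyshev's inequality, the Lebesgue measure of the
set of irregular points of $S'$ tends to $0$ in probability.

Fix $x\in S'$, translate so that $x=0$, and write $\rho_0=\rho(x)$ and
$\sigma=\log(1/\eta)$. All error terms below are uniform in $x$, in the
configurations for which $x$ is regular, and in $t\in[-1,1]$. If $x$ is regular,
comparison with the two nearest $\eta_k$ gives
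\begin{equation}\label{count}
(1-4\eps)\rho_0y\le L_N([0,y])\le(1+4\eps)\rho_0y\qquad(\eta\le y\le r).
\end{equation}
Integrating over level sets, we get for continuous nonincreasing $f\ge0$
\begin{equation}\label{mono}
(1-4\eps)\rho_0\int_\eta^rf\,dy\le\int_{[0,r]}f\,dL_N
\le(1+4\eps)\rho_0\Big(\eta f(0)+\int_0^rf\,dy\Big).
\end{equation}
The mirror images of \eqref{count} and \eqref{mono} hold on $[-r,0]$.

\subsection{The stretch}
Define
\[
\psi(y)=\frac y{|y|+\eta}\Big(1-\frac{|y|}r\Big)_+,\qquad
T_t(y)=y+\frac{t\,\psi(y)}{2\rho_0N}\qquad(|t|\le1),
\]
and write $\psi[y,z]=(\psi(y)-\psi(z))/(y-z)$. The product rule for difference
quotients gives $|\psi[y,z]|\le\Psi(y,z)+1/r$, where $\Psi=0$ outside
$[-r,r]^2$ and, inside this square,
\[
\Psi(y,z)=\frac\eta{(|y|+\eta)(|z|+\eta)}\ \text{ if }yz\ge0,\qquad
\Psi(y,z)=\frac2{|y|+|z|+2\eta}\ \text{ if }yz<0 .
\]
Indeed, the first expression is the difference quotient of $y/(|y|+\eta)$. The
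second bounds that quotient, by concavity of $y/(y+\eta)$ on $[0,\infty)$. As
$\Psi\le1/\eta=o(N)$, each $T_t$ is an $M$-stretch about $x$, with
$M=1/\min_{S'}\rho$.

If $x$ is regular, then
\begin{gather}
\int\frac{\psi(y)}y\,dL_N(y)\ge2(1-4\eps)\rho_0\sigma-O(1),\qquad
\int|\psi'|\,dL_N=O(1),\label{first}\\
\frac1{N^2}\sum_{i\ne j}\psi[\lambda_i,\lambda_j]^2
\le8(1+4\eps)^2\rho_0^2\sigma+o(\sigma).\label{second}
\end{gather}
The bounds \eqref{first} follow from \eqref{mono} with $f(y)=(1-y/r)/(y+\eta)$
and $f(y)=\eta/(y+\eta)^2$. For \eqref{second}, apply \eqref{mono} to $\Psi^2$ in
each variable on each quadrant. The two quadrants with $yz>0$ contribute $O(1)$,
and so do all terms coming from $\eta f(0)$. Each of the other two quadrants
then contributes at most $(1+4\eps)^2\rho_0^2$ times
\[
\int_0^r\!\!\int_0^r\frac{4\,dy\,dz}{(y+z+2\eta)^2}=4\sigma+O(1).
\]
By the Cauchy--Schwarz inequality, the term $1/r$ adds only $O(\sqrt\sigma)$.

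\subsection{Cost and gain}
Let $R_t(\lambda)=p(T_t\lambda)\,p(\lambda)^{-1}\prod_iT_t'(\lambda_i)$. Since
$T_t$ is a bi-Lipschitz bijection of $B$,
\begin{equation}\label{cov}
\EE[F(\lambda)]=\EE[F(T_t\lambda)R_t(\lambda)]\qquad\text{for all }F\ge0 .
\end{equation}
Explicitly,
\begin{align*}
\log R_t={}&\frac\beta2\sum_{i\ne j}
\log\Big(1+\frac{t\,\psi[\lambda_i,\lambda_j]}{2\rho_0N}\Big)
-\frac{N\beta}2\sum_i\big(V(T_t(\lambda_i))-V(\lambda_i)\big)\\
&+\sum_i\log\Big(1+\frac{t\,\psi'(\lambda_i)}{2\rho_0N}\Big).
\end{align*}
Suppose that $x$ is regular. In the first term, use
$\log(1+a)=a-(\frac12+o(1))a^2$ and \eqref{second}. The second term is linear in
$t$ up to $O(1)$, because $V$ is $C^2$ and $|T_t(y)-y|\le M/N$. The third is
$O(1)$ by \eqref{first}. So, for a number $X=X(x,\lambda)$ independent of $t$,
\begin{equation}\label{cost}
\log R_t\ge tX-\frac\beta2(1+4\eps)^2t^2\sigma-o(\sigma).
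\end{equation}

We control $X$ by a small stretch in the opposite direction. Define $G$ as the
set of regular $x\in S'$ for which $\log R_{-s\eps}\le\eps^2\sigma$. By
\eqref{cov} we have $\EE R_{-s\eps}=1$. So, for each $x\in S'$, Markov's
inequality shows that this last condition fails with probability at most
$e^{-\eps^2\sigma}$, which tends to $0$. Fubini's theorem now gives (i), and
(ii) follows from \eqref{count}.

Let $x\in G$. Taking $t=-s\eps$ in \eqref{cost} and using $(1+4\eps)^2\le2$, we
find $sX\ge-(1+\beta)\eps\sigma-o(\sigma)$. Taking $t=s$ then bounds the cost:
\[
\log R_s\ge-\Big(\frac\beta2(1+4\eps)^2+(1+\beta)\eps\Big)\sigma-o(\sigma).
\]
On the other hand $0\le\psi(y)/y\le1/\eta=o(N)$, so \eqref{first} bounds the
gain:
\[
s\big(u(x,T_s\lambda)-u(x,\lambda)\big)
=s\sum_j\log\Big(1+\frac{s\,\psi(\lambda_j)}{2\rho_0N\lambda_j}\Big)
\ge(1-4\eps)\sigma-o(\sigma).
\]
Add the first bound to $\beta$ times the second. The right side is at least
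$(\beta/2-(1+10\beta)\eps)\sigma-o(\sigma)$, which exceeds $\gamma\log N$
because $\sigma=(1-\eps)\log N$. Thus
\[
R_s(\lambda)\,e^{s\beta u(x,T_s\lambda)}\ge N^\gamma e^{s\beta u(x,\lambda)}
\qquad\text{whenever }x\in G(\lambda).
\]
If $H$ is stable, \eqref{cov} now yields, for every $x\in S'$,
\[
\EE\big[e^{s\beta u(x)}H(x,\lambda)\big]
\gtrsim N^\gamma\,\EE\big[\one_G(x)\,e^{s\beta u(x)}H(x,\lambda)\big].
\]
Integrating over $x\in S'$ bounds the contribution of $G$ to the left side of
(iii). Off $G$ the two integrands in (iii) agree. \qed

\appendix
\section{A concentration lemma}

The following is a consequence of the usual energy bound for log-gases; compare
\cite{MMS}. We include the proof.

\begin{lem}\label{energy}
Let $\eps>0$, $\nu=L_N-\mu$ and $\eta_k=(1+\eps)^kN^{\eps-1}$. Then
\[
\sum_{k\ge0}\eta_k^{-2}\int_\R\nu([x,x+\eta_k])^2\,dx\longrightarrow0
\qquad\text{in probability.}
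\]
\end{lem}

\begin{proof}
Put $\tau=N^{-3}$ and
\[
w(x)=\tfrac12\log(x^2+\tau^2)
=\log\tau+\int_0^\infty e^{-\tau\xi}(1-\cos\xi x)\,\frac{d\xi}\xi .
\]
Since $\nu$ has total mass zero,
\[
D:=-\iint w(x-y)\,d\nu(x)\,d\nu(y)
=\int_0^\infty e^{-\tau\xi}\,|\hat\nu(\xi)|^2\,\frac{d\xi}\xi .
\]
We have $w\ge\log|\cdot|$ and $w(0)=-3\log N$. H\"older's inequality gives
$0\le w*\mu-U\lesssim\|\rho\|_{3/2}\,\tau^{1/3}\lesssim1/N$. Expanding $D$, we
obtain
\[
\sum_{i\ne j}\log|\lambda_i-\lambda_j|-2N\sum_iU(\lambda_i)
\le-N^2D-N^2\!\int U\,d\mu+CN\log N .
\]
Since $V=2U$ on $S$ and $\int\rho\log\rho\,dx<\infty$, Jensen's inequality with
respect to $\mu^{\otimes N}$ gives
$\log Z_N\ge-\frac\beta2N^2\int U\,d\mu-CN$. Therefore
\[
p(\lambda)\,d\lambda\le e^{-\frac\beta2N^2D+CN\log N}\,
m_N^{\otimes N}(d\lambda).
\]
As $m_N(B)\lesssim1$, there is a constant $C'$ such that $D\le C'N^{-1}\log N$
with probability tending to $1$.

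For $l>0$, Plancherel's identity gives
\[
\int_\R\nu([x,x+l])^2\,dx
=\frac4\pi\int_0^\infty|\hat\nu(\xi)|^2\,\frac{\sin^2(l\xi/2)}{\xi^2}\,d\xi
\lesssim lD+\tau .
\]
Here we used $\sin^2(l\xi/2)\le l\xi$ for $\xi\le1/\tau$, and $|\hat\nu|\le2$
for $\xi>1/\tau$. The sum in the lemma is thus
$\lesssim D/\eta_0+\tau/\eta_0^2$, which is $\lesssim N^{-\eps}\log N$ with
probability tending to $1$.
\end{proof}

\end{document}
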